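\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ent}{\mathscr{H}}
\newcommand{\RF}{\mathscr{R}}
\newcommand{\RFb}{\overline{\mathscr{R}}}
\newcommand{\I}{\mathscr{I}}
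\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Entropy distance, Fisher Information and large deviations\\ for general Markov generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FIR inequality of Hilder, Peletier, Sharma and Tse compares an arbitrary curve of probability measures with a solution of a forward Kolmogorov equation. It bounds their relative entropy and a generalised Fisher Information by the large-deviation rate functional of the curve, and was proved for irreducible Markov chains with bounded rates on a countable set. We improve it in two directions. For every non-explosive jump process on a Polish space we replace it by an identity with an explicit non-negative remainder, which determines all cases of equality. For general conservative Markov generators on a locally compact space, including degenerate diffusions and L\'evy-type operators with measurable coefficients, we show that the inequality holds, with unchanged constants, if and only if the forward equation has unique solutions.
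\end{abstract}

\section{Introduction}

Relative entropy is a standard means of comparing two evolving distributions. For $\sigma$-finite measures $\mu,\rho$ on a common space it is defined by
\begin{equation}\label{eq:ent}
\Ent(\mu|\rho):=\begin{cases}\displaystyle\int\eta\Bigl(\frac{d\mu}{d\rho}\Big|1\Bigr)\,d\rho&\text{if }\mu\ll\rho,\\ +\infty&\text{otherwise,}\end{cases}
\qquad \eta(a|b):=a\log\frac ab-a+b .
\end{equation}
Here $\eta(0|b)=b$, and $\eta(a|0)=\infty$ for $a>0$, so that $\eta$ is non-negative, convex, lower semicontinuous and one-homogeneous on $[0,\infty)^2$. The relative entropy decreases along two solutions of the forward Kolmogorov equation
\begin{equation}\label{eq:FKE}
\partial_t\rho=L^T\rho
\end{equation}
of a Markov process with generator $L$.

In hydrodynamic limits~\cite{Yau} and in coarse-graining~\cite{DLPS,DLPSS} only one of the two curves solves~\eqref{eq:FKE}, and the entropy has to be controlled by the defect of the other. For diffusions such estimates are given in~\cite{BRS,DLPSS}. For Markov chains, Hilder, Peletier, Sharma and Tse found that the corresponding estimate with the classical Fisher Information is false. They introduced a generalised Fisher Information $\RF^\lambda_L$, $\lambda\in(0,1)$, and proved in~\cite[Theorem~1.6]{HPST} the \emph{FIR inequality}
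\begin{equation}\label{eq:FIR}
\Ent(\mu_T|\rho_T)+\int_0^T\RF^\lambda_L(\mu_t|\rho_t)\,dt\le\Ent(\mu_0|\rho_0)+\frac1\lambda\I_L(\mu).
\tag{FIR$_\lambda$}
\end{equation}
In it $\rho$ solves~\eqref{eq:FKE}, $\mu$ is arbitrary, and $\I_L$ is the large-deviation rate functional of independent copies of the process.

Their proof differentiates the entropy in time, and it assumes that the state space is countable and that $L$ is bounded and irreducible. This excludes, for instance, linear birth-and-death chains, absorbing states and stable processes. On a finite state space and for stationary $\rho$, Patterson, Renger and Sharma~\cite{PRS} later identified the gap in the inequality at each time at which $\mu_t$ is strictly positive, and left the global-in-time statement open. Two questions therefore remain:
\begin{center}
What exactly is lost in the FIR inequality along a curve of finite cost?\\
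For which Markov generators does the inequality hold?
\end{center}
We answer the first for all non-explosive jump processes, and the second by a necessary and sufficient condition.

\subsection{Generators and large-deviation rate functional}

We work in two settings. Each provides a class $\D$ of test functions, a class $\T$ of time-dependent test functions, and transition kernels $p_t(x,dy)$. We write $\ip f\mu=\int f\,d\mu$, $P_tf(x)=\ip f{p_t(x,\cdot)}$ and $\nu p_t=\int p_t(x,\cdot)\,\nu(dx)$.

\medskip\noindent
\textbf{(J) Jump processes.} The space $\X$ is Polish and
\[
Lf(x)=\int_\X\bigl(f(y)-f(x)\bigr)K(x,dy),
\]
where $K$ is a Borel kernel with $K(x,\{x\})=0$ and $q(x):=K(x,\X)<\infty$. The only further assumption is that the process does not explode from any starting point. Its transition kernels are $p_t$, and the \emph{solutions} of~\eqref{eq:FKE} are the curves $\rho_t=\rho_0p_t$. Let $\X_n:=\{q\le n\}$, and let $\D_n$ be the space of bounded Borel functions that are constant outside $\X_n$, with the supremum norm. We set $\D:=\bigcup_n\D_n$ and $\T:=\bigcup_nC^1([0,T];\D_n)$.

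\medskip\noindent
\textbf{(G) General generators.} The space $\X$ is locally compact, separable and metrisable. We let $\Xb=\X$ if $\X$ is compact, and otherwise let $\Xb=\X\cup\{\infty\}$ be its one-point compactification. We assume:
\begin{enumerate}[label=(G\arabic*)]
\item $\D$ is dense in $C(\Xb)$, and $F(f_1,\dots,f_k)\in\D$ whenever $f_1,\dots,f_k\in\D$ and $F\in C^\infty(\R^k)$.
\item $L$ maps $\D$ linearly into the bounded Borel functions on $\Xb$, with $Lf(\infty)=0$, and $Lf(x)\le0$ whenever $f$ attains its maximum at $x$.
\end{enumerate}
A \emph{solution} of~\eqref{eq:FKE} is a weakly continuous map $t\mapsto\rho_t\in\cP(\Xb)$ with $\ip f{\rho_t}=\ip f{\rho_0}+\int_0^t\ip{Lf}{\rho_r}\,dr$ for all $f\in\D$ and all $t$. We assume that solutions exist and conserve mass:
\begin{enumerate}[label=(G\arabic*),start=3]
\item For each $x\in\X$ there is a solution $(p_t(x,\cdot))_{t\ge0}$ starting at $\delta_x$, which is Borel in $x$. No solution starting in $\cP(\X)$ ever charges $\infty$.
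\end{enumerate}
We put $p_t(\infty,\cdot)=\delta_\infty$. The class $\T$ consists of the functions $F(t,f_1(x),\dots,f_k(x))$ with $F$ smooth and $f_i\in\D$. We call~\eqref{eq:FKE} \emph{well-posed} if, on each interval $[0,T]$, each $\rho_0\in\cP(\X)$ is the initial value of only one solution. That solution is then $\rho_0p_t$, and $p_{s+t}=p_sp_t$.

\medskip
In either setting a \emph{curve} is a map $\mu:[0,T]\to\cP(\X)$ such that $t\mapsto\ip f{\mu_t}$ is continuous for every $f\in\D$. With $Hf:=e^{-f}Le^f$, its rate functional is
\begin{equation}\label{eq:rate}
\I_L(\mu):=\sup_{f\in\T,\ \sup Hf<\infty}\cJ(\mu,f),\qquad
\cJ(\mu,f):=\ip{f_T}{\mu_T}-\ip{f_0}{\mu_0}-\int_0^T\ip{\partial_tf_t+Hf_t}{\mu_t}\,dt .
\end{equation}
The condition $\sup_{t,x}Hf_t(x)<\infty$ makes the integral well defined, and is a restriction only in (J) with unbounded rates. For a chain with bounded rates, \eqref{eq:rate} is the functional of~\cite{HPST}.

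In (J) we also use fluxes. For a curve $\mu$ let $\kappa_\mu:=dt\,\mu_t(dx)K(x,dy)$. A \emph{flux} for $\mu$ is a non-negative measure $j$ on $[0,T]\times\X\times\X$ that is finite on each set $[0,T]\times\X_n\times\X$ and satisfies
\begin{equation}\label{eq:CE}
\mu_t(B)+j([0,t]\times B\times\X)=\mu_0(B)+j([0,t]\times\X\times B)
\end{equation}
for all $t$ and all Borel sets $B$. Its \emph{cost} is $\Ent(j|\kappa_\mu)$. The total mass of $j$ may be infinite.

Let $\PP_\nu$ be the law of the c\`adl\`ag Markov process $(X_t)_{t\in[0,T]}$ with kernels $p_t$ and initial law $\nu$; in (G) its paths take values in $\Xb$. The next result is proved in Appendix~\ref{app:rate}.

\begin{theorem}\label{thm:rate}
Assume either \textup{(J)}, or \textup{(G)} with~\eqref{eq:FKE} well-posed. Then every curve $\mu$ satisfies
\begin{equation}\label{eq:path}
\I_L(\mu)=\inf\bigl\{\Ent(\QQ|\PP_{\mu_0}):\ X_t\text{ has law }\mu_t\text{ under }\QQ\text{ for all }t\bigr\}.
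\end{equation}
In \textup{(J)}, $\I_L(\mu)$ is also the infimum of the costs of the fluxes for $\mu$. Both infima are attained when they are finite.
\end{theorem}

The right-hand side of~\eqref{eq:path} is the dynamical cost given by Sanov's theorem and the contraction principle. Thus~\eqref{eq:rate} keeps its large-deviation meaning in this generality.

\subsection{Main results}

For $\lambda\in(0,1)$ and $a,b\ge0$ let $r_\lambda(a,b):=(1-\lambda)a+\lambda b-a^{1-\lambda}b^\lambda\ge0$. In (J), the generalised Fisher Information of~\cite{HPST} takes the form
\begin{equation}\label{eq:RF}
\RF^\lambda_L(\mu|\rho):=\frac1\lambda\iint r_\lambda\bigl(v(x),v(y)\bigr)\,\rho(dx)K(x,dy),\qquad \mu=v\rho .
\end{equation}
For curves with $\mu_t=v_t\rho_t$ we also introduce the measures
\[
\kappa^0:=v_t(x)\,\kappa_\rho=\kappa_\mu,\qquad
\kappa^\lambda:=v_t(x)^{1-\lambda}v_t(y)^\lambda\,\kappa_\rho,\qquad
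\kappa^1:=v_t(y)\,\kappa_\rho .
\]
If $\rho$ is a solution, then neither these measures nor $\RF^\lambda_L(\mu_t|\rho_t)$ for $t>0$ depend on the version of $v$ (Lemma~\ref{lem:dens}). Our first main result turns the FIR inequality into an identity.

\begin{theorem}\label{thm:identity}
Assume \textup{(J)}. Let $\rho$ be a solution and $\mu$ a curve with $\Ent(\mu_0|\rho_0)+\I_L(\mu)<\infty$. Then $\mu_t=v_t\rho_t$ for a Borel function $v$, and $t\mapsto\Ent(\mu_t|\rho_t)$ is absolutely continuous. Every flux $j$ for $\mu$ of finite cost satisfies
\begin{equation}\label{eq:balance}
\Ent(\mu_T|\rho_T)+\Ent(j|\kappa^1)=\Ent(\mu_0|\rho_0)+\Ent(j|\kappa^0).
\end{equation}
If $j^*$ is a flux of minimal cost, then for every $\lambda\in(0,1)$
\begin{equation}\label{eq:identity}
\Ent(\mu_T|\rho_T)+\int_0^T\RF^\lambda_L(\mu_t|\rho_t)\,dt+\frac1\lambda\Ent(j^*|\kappa^\lambda)
=\Ent(\mu_0|\rho_0)+\frac1\lambda\I_L(\mu).
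\end{equation}
In particular~\eqref{eq:FIR} holds, with equality if and only if $\kappa^\lambda$ is a flux for $\mu$ of finite cost.
\end{theorem}

For a general generator there is no kernel with which to write~\eqref{eq:RF}, and the density $v$ need not be regular. We therefore write the integrand in terms of $L$ and relax.

\begin{defi}\label{def:relaxed}
Assume (G). For strictly positive $v\in\D$ let $\Gamma_\lambda(v):=Lv-\frac1\lambda v^{1-\lambda}L(v^\lambda)$. The \emph{relaxed Fisher Information} of a finite measure $\mu$ with respect to $\rho\in\cP(\X)$ is
\[
\RFb^\lambda_L(\mu|\rho):=\sup_{\e>0}\ \inf\Bigl\{\ip{\Gamma_\lambda(v)}\rho:\ v\in\D,\ \min_{\Xb}v>0,\ \|v\rho-\mu\|_{\mathrm{TV}}<\e\Bigr\}.
\]
\end{defi}

This is the \emph{largest} functional of $\mu$ that is lower semicontinuous in total variation and does not exceed $\ip{\Gamma_\lambda(v)}\rho$ on positive test functions. An upper bound for it therefore bounds every other such extension. In Proposition~\ref{prop:explicit} we compare it with the usual Sobolev and nonlocal expressions. Our second main result is the following.

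\begin{theorem}\label{thm:general}
Assume \textup{(G)}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The forward equation~\eqref{eq:FKE} is well-posed.
\item For every $\lambda\in(0,1)$, every $T>0$, every solution $\rho$ starting in $\cP(\X)$ and every curve $\mu$,
\begin{equation}\label{eq:FIRgen}
\Ent(\mu_T|\rho_T)+\int_0^T\RFb^\lambda_L(\mu_t|\rho_t)\,dt\le\Ent(\mu_0|\rho_0)+\frac1\lambda\I_L(\mu).
\end{equation}
\item The assertion in (ii) holds for some $\lambda\in(0,1)$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (i)$\Rightarrow$(ii). It needs no reversibility, ellipticity, continuity of coefficients or positivity of $\rho$, and $\D$ need not be a core.

\begin{rem}
Time integrals of $\RFb^\lambda_L$ are read as upper integrals, for which Fatou's lemma remains valid. If the graph of $L$ is separable in the supremum norm, as in all examples of (G) below, then the infimum in Definition~\ref{def:relaxed} can be taken over a fixed countable set and the integrand is Borel.
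\end{rem}

\subsection{Comparison with other work}

\begin{enumerate}
\item \textit{Other FIR inequalities.}
Theorem~1.6 of~\cite{HPST} follows from Theorem~\ref{thm:identity} by dropping the remainder and taking $\X$ countable and $L$ bounded and irreducible. Versions for fluxes and for reaction networks appear in~\cite{PR,RZ}, and related functional inequalities on finite spaces in~\cite{HMS}. The results of~\cite{BRS,DLPS,DLPSS} concern local operators. They allow time-dependent or nonlinear coefficients, which we do not treat. We know of no earlier FIR inequality for general generators, nor of a characterisation of its validity.

\item \textit{Decompositions of the cost and chain rules.}
For stationary $\rho$ on a finite space, the instantaneous form of~\eqref{eq:identity} is the decomposition along the symmetric force in~\cite{PRS}, which builds on~\cite{KJZ,RZ}. The algebra is thus known. What is new is that the identity holds globally in time, for all curves of finite cost, for non-stationary $\rho$, and under non-explosion alone. For reversible processes on general spaces, chain rules are proved in~\cite{PRST} for bounded kernels and in~\cite{HRT} for singular kernels and bounded densities; the latter also points to Hoeksema's thesis for locally bounded kernels. An entropy-dissipation inequality in measure-flux form for non-reversible chains is studied in~\cite{BB}.

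\item \textit{Entropy on path space.}
We prove~\eqref{eq:balance} by computing one path-space entropy forwards and backwards in time. This idea is due to F\"ollmer~\cite{Fo}; see~\cite{CoL} for processes with jumps, and~\cite{FJ,KMS} for backward martingales in entropy dissipation. The use of finite entropy to build a process with given marginals goes back to~\cite{CaL}.

\item \textit{Representations of the rate functional.}
Formula~\eqref{eq:rate} originates in~\cite{DG}. Kraaij~\cite{Kr} expresses the rate functional through the two-time costs of Section~\ref{sec:super}, and brings it into Lagrangian form for Feller generators with a suitable topologised core; his jump processes have bounded rates. Theorem~\ref{thm:rate} needs only well-posedness. Our Hahn--Banach argument is modelled on the convex duality of Fleming and Vermes~\cite{FV}, and Lemma~\ref{lem:diss} is a weak form of the semigroup interpolation familiar from~\cite{BGL}.
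\end{enumerate}

\subsection{Outline of the article}

Section~\ref{sec:ineq} relates the rate functional to the semigroup and proves Theorem~\ref{thm:general}. Section~\ref{sec:identity} proves Theorem~\ref{thm:identity} and shows that the Fisher term is optimal. Section~\ref{sec:discussion} discusses the limits of the results. Theorem~\ref{thm:rate} is proved in Appendix~\ref{app:rate}.

\section{Relaxed Fisher Information and FIR inequality}\label{sec:ineq}

We begin with an example showing that boundedness of the rates cannot simply be deleted from~\cite[Theorem~1.6]{HPST}. We then construct the test functions on which both main results rest, prove Theorem~\ref{thm:general}, and make it explicit for L\'evy-type operators.

\subsection{Failure of the FIR inequality for an explosive chain}

On $\X=\mathbb Z$ let $K(x,y)=2^{|x|+\max\{|x|,|y|\}}$ if $|x-y|=1$, and $K(x,y)=0$ otherwise. This chain is irreducible and explosive. Consider the probability measures
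\[
\rho(x)=\tfrac13\,2^{-|x|},\qquad \mu=v\rho,\qquad v(x)=1+\operatorname{sgn}(x)\bigl(1-2^{-|x|}\bigr).
\]
Detailed balance gives $L^T\rho=0$. Since $v(x+1)-v(x)=2^{-\max\{|x|,|x+1|\}}$, we have
\[
\mu(x+1)K(x+1,x)-\mu(x)K(x,x+1)=\tfrac13\qquad\text{for all }x,
\]
and so $L^T\mu=0$ as well. Regard $\mu$ and $\rho$ as constant curves. Test functions are constant outside a finite set and $Hf\ge Lf$, whence $\I_L(\mu)=0$. The entropy $\Ent(\mu|\rho)\le\log2$ does not change in time, while $\RF^\lambda_L(\mu|\rho)>0$. Hence~\eqref{eq:FIR} fails for every $\lambda$, whatever positive constants are put in front of $\RF^\lambda_L$ and $\I_L$.

\subsection{Supersolutions and the rate functional}\label{sec:super}

In both settings $L1=0$, and $Lf(x)\le Lg(x)$ whenever $f\le g$ with equality at $x$. Comparing a smooth concave function $\theta$ with its tangents gives $L\theta(f)\le\theta'(f)Lf$. In particular
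\begin{equation}\label{eq:convex}
Lf\le Hf,\qquad H(\chi f)\le\chi Hf\quad\text{for constants }\chi\in[0,1],\qquad \Gamma_\lambda(v)\ge0 .
\end{equation}
Write $\cL:=\partial_t+L$. In (G), every solution $\rho$ and every $u\in\T$ satisfy
\begin{equation}\label{eq:dynkin}
\ip{u_t}{\rho_t}-\ip{u_s}{\rho_s}=\int_s^t\ip{\cL u_r}{\rho_r}\,dr .
\end{equation}
To see this, fix $\mathbf f=(f_1,\dots,f_k)$ in $\D$ and a ball $U$ containing its range. The first-order Taylor remainder of $F(\mathbf f)$ at $\mathbf f(x)$ lies between $\pm c_k\|F\|_{C^2(U)}|\mathbf f-\mathbf f(x)|^2$. The comparison principle thus gives $\|LF(\mathbf f)\|_\infty\le c_{\mathbf f}\|F\|_{C^2(U)}$. It follows that $r\mapsto Lu_r$ is continuous in the supremum norm, and~\eqref{eq:dynkin} is obtained by telescoping over fine partitions.

We would like to use $P_{t-r}\phi$ as a test function, but in general it does not belong to $\T$. The next two lemmas provide substitutes.

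\begin{lem}\label{lem:superG}
Assume \textup{(G)} with~\eqref{eq:FKE} well-posed. Let $\mu$ be a curve, $s<t$, and $\phi\in C(\Xb)$ with $0<c\le\phi\le C$. Put $\nu_r:=\mu_sp_{r-s}$. There are $u^n\in\T$ with $c\le u^n\le C+1$ on $[s,t]\times\Xb$ and $u^n_t\ge\phi$, such that
\[
\int_s^t\Bigl(\ip{(\cL u^n_r)^+}{\mu_r}+\ip{|\cL u^n_r|}{\nu_r}\Bigr)dr\to0,
\qquad u^n_r\to P_{t-r}\phi\ \text{ in }L^1(\nu_r)\text{ for every }r\in[s,t].
\]
\end{lem}

\begin{proof}
\textbf{Step 1: duality.} Fix $n$. Let $E:=[s,t]\times\Xb$ and $\beta:=n(\mu_r+\nu_r)\,dr$. On $L^1(\beta)\times C(E)\times C(\Xb)$ define
\[
\Psi(g,k,\psi):=\inf\Bigl\{\ip{u_s}{\mu_s}+\int_E(g+\cL u)^+\,d\beta:\ u\in\T,\ u\ge k\text{ on }E,\ u_t\ge\psi\Bigr\}.
\]
Large constants are admissible and $\Psi\ge\min k$, so $\Psi$ is real-valued. It is also sublinear. By the Hahn--Banach theorem there is a linear functional $\Lambda\le\Psi$ that equals $\Psi$ at $(0,0,\phi-c)$. The choice $u=0$ gives $\Lambda(g,k,\psi)\le\int g^+d\beta$ whenever $k,\psi\le0$. By the Riesz representation theorems,
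\[
\Lambda(g,k,\psi)=\int_s^t\ip{g_r}{\gamma_r}\,dr+\int_Ek\,d\zeta+\ip\psi\sigma
\]
with finite non-negative measures $\gamma_r\,dr\le\beta$, $\zeta$ and $\sigma$. For $u\in\T$ we have $\Psi(-\cL u,u,u_t)\le\ip{u_s}{\mu_s}$. Applying this to $u$ and to $-u$ yields
\begin{equation}\label{eq:killed}
\ip{u_t}\sigma+\int_Eu\,d\zeta-\ip{u_s}{\mu_s}=\int_s^t\ip{\cL u_r}{\gamma_r}\,dr .
\end{equation}

\textbf{Step 2: use of uniqueness.} Equation~\eqref{eq:killed} describes an evolution from which the mass $\zeta$ is removed. We restart that mass by setting
\[
\gamma'_r:=\int_{[s,r]\times\Xb}p_{r-r'}(x,\cdot)\,\zeta(dr',dx).
\]
By~\eqref{eq:dynkin} and Fubini's theorem, $\ip{u_t}{\gamma'_t}-\int_Eu\,d\zeta=\int_s^t\ip{\cL u_r}{\gamma'_r}\,dr$. Add this to~\eqref{eq:killed} and take $u=\chi(r)f(x)$ with $\chi$ smooth and $f\in\D$. We find
\[
\ip f{\gamma_r+\gamma'_r}=\ip f{\mu_s}+\int_s^r\ip{Lf}{\gamma_{r'}+\gamma'_{r'}}\,dr'\qquad\text{for a.e. }r,
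\]
and that the right-hand side equals $\ip f{\sigma+\gamma'_t}$ at $r=t$. Let $f$ run through a countable dense subset of $\D$ containing $1$. Since $\cP(\Xb)$ is compact, $\gamma_r+\gamma'_r$ agrees for almost every $r$ with a weakly continuous map into $\cP(\Xb)$. This map is a solution that starts at $\mu_s$ and ends at $\sigma+\gamma'_t$. Well-posedness gives $\sigma+\gamma'_t=\nu_t$, and therefore
\[
\Psi(0,0,\phi-c)=\ip{\phi-c}\sigma\le\ip\phi{\nu_t}-c .
\]
Adding $c$ to an almost optimal function, we obtain $u^n\in\T$ with $u^n\ge c$ on $E$, $u^n_t\ge\phi$ and
\begin{equation}\label{eq:almost}
\ip{u^n_s}{\mu_s}+n\int_s^t\ip{(\cL u^n_r)^+}{\mu_r+\nu_r}\,dr\le\ip\phi{\nu_t}+\frac1n .
\end{equation}

\textbf{Step 3: convergence.} Let $\theta\le C+1$ be smooth, concave, non-decreasing, and equal to the identity on $(-\infty,C]$. Then $\theta(u)\le u$ and $\cL\theta(u)\le\theta'(u)\cL u\le(\cL u)^+$. We may thus replace $u^n$ by $\theta(u^n)$ and assume $u^n\le C+1$. The integral in~\eqref{eq:almost} tends to zero, and by~\eqref{eq:dynkin} and~\eqref{eq:almost}
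\[
\ip{u^n_t-\phi}{\nu_t}+\int_s^t\ip{(\cL u^n_r)^-}{\nu_r}\,dr
=\ip{u^n_s}{\mu_s}-\ip\phi{\nu_t}+\int_s^t\ip{(\cL u^n_r)^+}{\nu_r}\,dr\le\frac1n .
\]
Both terms on the left are non-negative, so both tend to zero. Finally, \eqref{eq:dynkin} gives
\[
u^n_r-P_{t-r}\phi=P_{t-r}(u^n_t-\phi)-\int_r^tP_{r'-r}\cL u^n_{r'}\,dr',
\]
which tends to zero in $L^1(\nu_r)$ because $\nu_rp_{r'-r}=\nu_{r'}$.
\end{proof}

\begin{lem}\label{lem:superJ}
Assume \textup{(J)}. Let $s<t$ and let $\phi$ be Borel with $0<c\le\phi\le C$. There are $u^n\in\T$ with $c\le u^n\le C$ and $\cL u^n\le0$ on $[s,t]\times\X$, such that $u^n_t\ge\phi$ and $u^n_s\to P_{t-s}\phi$ pointwise.
\end{lem}

\begin{proof}
The operator $L_n:=\one_{\X_n}L$ is bounded on $\D_n$ and generates the process stopped on leaving $\X_n$. Let $\phi_n$ equal $\phi$ on $\X_n$ and $C$ elsewhere, and put $u^n_r:=e^{(t-r)L_n}\phi_n$. For $r\le t$ we have $c\le u^n_r\le C$. On $\X_n$ we have $\cL u^n=0$. Outside $\X_n$ the function $u^n$ equals its maximal value $C$, so $\cL u^n\le0$ there. Moreover, $|u^n_s(x)-P_{t-s}\phi(x)|$ is at most $C$ times the probability that the process started at $x$ is outside $\X_n$ at some time in $[0,t-s]$. This tends to zero, because a non-explosive path visits only finitely many states in finite time.
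\end{proof}

For a curve $\mu$ and $s<t$ define the two-time cost
\[
\cC(s,t):=\sup_\phi\ \bigl\{\ip{\log\phi}{\mu_t}-\ip{\log P_{t-s}\phi}{\mu_s}\bigr\}\ge0,
\]
where $\phi$ ranges over the Borel functions that lie between two positive constants.

\begin{prop}\label{prop:twotime}
Assume either \textup{(J)}, or \textup{(G)} with~\eqref{eq:FKE} well-posed. For every curve $\mu$ and every partition $0=t_0<\dots<t_k=T$ we have $\sum_{i=1}^k\cC(t_{i-1},t_i)\le\I_L(\mu)$.
\end{prop}

\begin{proof}
Choose $\phi_1,\dots,\phi_k$ with values in some $[c,C]\subset(0,\infty)$. In (G) we may take $\phi_i$ continuous, by approximation in $L^1(\mu_{t_i}+\mu_{t_{i-1}}p_{t_i-t_{i-1}})$. Let $u^i=u^{i,n}$ be given by Lemma~\ref{lem:superG} or~\ref{lem:superJ} for $\phi_i$ on $[t_{i-1},t_i]$. For $\chi_i\in C_c^\infty((t_{i-1},t_i);[0,1])$ the function $f_r:=\sum_i\chi_i(r)\log u^i_r$ belongs to $\T$, and by~\eqref{eq:convex}
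\[
\partial_rf+Hf\le\sum_i\Bigl(\chi_i'\log u^i+\chi_i\frac{\cL u^i}{u^i}\Bigr).
\]
In particular $Hf$ is bounded above. Let $\chi_i$ rise monotonically from $0$ to $1$ near $t_{i-1}$, stay at $1$, and fall monotonically near $t_i$. Shrinking the transition layers in $\cJ(\mu,f)\le\I_L(\mu)$ gives
\[
\sum_i\Bigl(\ip{\log u^i_{t_i}}{\mu_{t_i}}-\ip{\log u^i_{t_{i-1}}}{\mu_{t_{i-1}}}-\frac1c\int_{t_{i-1}}^{t_i}\ip{(\cL u^i_r)^+}{\mu_r}\,dr\Bigr)\le\I_L(\mu).
\]
Now use $u^i_{t_i}\ge\phi_i$, let $n\to\infty$, and take the supremum over the $\phi_i$.
\end{proof}

\subsection{FIR inequality with relaxed Fisher Information}

The entropy need not be continuous in time (see Section~\ref{sec:discussion}), so we do not differentiate it. We first prove an inequality between two times, and then show that its left-hand side controls the Fisher Information of an interpolating curve. From now on $\rho$ is a solution starting in $\cP(\X)$ and $h(t):=\Ent(\mu_t|\rho_t)$. Whenever $\rho_t=\rho_sp_{t-s}$, Jensen's inequality shows that
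\begin{equation}\label{eq:contraction}
P_{t-s}:L^{1/\lambda}(\rho_t)\to L^{1/\lambda}(\rho_s)\quad\text{is a contraction.}
\end{equation}

\begin{lem}\label{lem:onestep}
In the situation of Proposition~\ref{prop:twotime}, let $h(0)+\I_L(\mu)<\infty$. Then $h(t)<\infty$, and hence $\mu_t=v_t\rho_t$, for every $t$. For $\lambda\in(0,1)$ and $s<t$ put $z_{s,t}:=(P_{t-s}v_t^\lambda)^{1/\lambda}$. Then $\ip{z_{s,t}}{\rho_s}\le1$ and
\begin{equation}\label{eq:onestep}
\omega(s,t):=\lambda\bigl(1-\ip{z_{s,t}}{\rho_s}\bigr)+\ip{r_\lambda(v_s,z_{s,t})}{\rho_s}
\le\cC(s,t)+\lambda\bigl(h(s)-h(t)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The Donsker--Varadhan formula reads $h(t)=\sup_\phi\{\ip{\log\phi}{\mu_t}-\log\ip\phi{\rho_t}\}$. At time $0$ it gives $\ip{\log P_t\phi}{\mu_0}\le h(0)+\log\ip\phi{\rho_t}$. Hence $h(t)\le h(0)+\cC(0,t)\le h(0)+\I_L(\mu)$.

The bound on $z_{s,t}$ follows from~\eqref{eq:contraction}. Expanding $r_\lambda$ shows that $\omega(s,t)=1-\ip{v_s^{1-\lambda}P_{t-s}v_t^\lambda}{\rho_s}$. Let $\phi_k:=((v_t\wedge k)\vee k^{-1})^\lambda$. Since $\log a\le a-1$, we have $\mu_s$-almost everywhere
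\[
\log P_{t-s}\phi_k\le\lambda\log v_s+v_s^{-\lambda}P_{t-s}\phi_k-1 .
\]
Consequently
\[
\cC(s,t)\ge\ip{\log\phi_k}{\mu_t}-\lambda h(s)+1-\ip{v_s^{1-\lambda}P_{t-s}\phi_k}{\rho_s}.
\]
As $k\to\infty$ the first term on the right tends to $\lambda h(t)$, because $\log v_t\in L^1(\mu_t)$. Since $\phi_k\to v_t^\lambda$ in $L^{1/\lambda}(\rho_t)$, the last pairing tends to $1-\omega(s,t)$ by~\eqref{eq:contraction} and H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:diss}
Assume \textup{(G)} with~\eqref{eq:FKE} well-posed. Let $s<t$, let $\phi\ge0$ be a Borel function in $L^{1/\lambda}(\rho_t)$, and put $z_r:=(P_{t-r}\phi)^{1/\lambda}$. Then
\[
\int_s^t\RFb^\lambda_L(z_r\rho_r|\rho_r)\,dr\le\ip{z_t}{\rho_t}-\ip{z_s}{\rho_s}.
\]
\end{lem}

\begin{proof}
First let $\phi\in C(\Xb)$ be strictly positive. Apply Lemma~\ref{lem:superG} to the curve $\rho$, so that $\nu_r=\rho_r$, and set $z^n:=(u^n)^{1/\lambda}$. On $[s,t]$ this agrees with an element of $\T$, and
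\[
\Gamma_\lambda(z^n)=\cL z^n-\frac1\lambda(u^n)^{1/\lambda-1}\cL u^n,
\]
since the time derivatives cancel. The $u^n$ are uniformly bounded. Hence $z^n_r\to z_r$ in $L^1(\rho_r)$ for every $r\in[s,t]$, and the last term tends to zero in $L^1(\rho_r\,dr)$. By~\eqref{eq:dynkin},
\[
\int_s^t\ip{\Gamma_\lambda(z^n_r)}{\rho_r}\,dr\to\ip{z_t}{\rho_t}-\ip{z_s}{\rho_s}.
\]
Definition~\ref{def:relaxed} gives $\RFb^\lambda_L(z_r\rho_r|\rho_r)\le\liminf_n\ip{\Gamma_\lambda(z^n_r)}{\rho_r}$, and Fatou's lemma proves the claim.

A general $\phi$ is a limit in $L^{1/\lambda}(\rho_t)$ of strictly positive continuous functions. By~\eqref{eq:contraction} the corresponding functions $z_r$ converge in $L^1(\rho_r)$ for every $r$. Lower semicontinuity and Fatou's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i)$\Rightarrow$(ii). We may assume that the right-hand side of~\eqref{eq:FIRgen} is finite. By Proposition~\ref{prop:twotime} and Lemma~\ref{lem:onestep}, every partition of $[0,T]$ satisfies
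\begin{equation}\label{eq:sumomega}
\sum_i\omega(t_{i-1},t_i)\le\I_L(\mu)+\lambda\bigl(h(0)-h(T)\bigr).
\end{equation}
Take $t_i=iT/n$ and define $v^n_r:=z_{r,t_i}$ for $r\in[t_{i-1},t_i)$. Lemma~\ref{lem:diss} with $\phi=v_{t_i}^\lambda$ gives
\begin{equation}\label{eq:interp}
\int_0^T\RFb^\lambda_L(v^n_r\rho_r|\rho_r)\,dr
\le\sum_i\bigl(1-\ip{z_{t_{i-1},t_i}}{\rho_{t_{i-1}}}\bigr)
\le\frac1\lambda\sum_i\omega(t_{i-1},t_i)
\le\frac1\lambda\I_L(\mu)+h(0)-h(T).
\end{equation}

It remains to show that $v^n_r\to v_r$. Let $S(t)$ be the supremum of $\sum_i\omega(s_{i-1},s_i)$ over all partitions of $[0,t]$. Since $\omega\ge0$, the function $S$ is non-decreasing, and it is bounded by~\eqref{eq:sumomega}. Moreover $\omega(r,t)\le S(t)-S(r)$. So $\omega(r,t)\to0$ as $t\downarrow r$, for all but countably many $r$. We now use the refined Young inequality of~\cite{KM},
\[
r_\lambda(a,b)\ge\min\{\lambda,1-\lambda\}\bigl(\sqrt a-\sqrt b\bigr)^2 .
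\]
(For $\lambda\le\frac12$ this is the weighted arithmetic--geometric mean inequality $(1-2\lambda)a+2\lambda\sqrt{ab}\ge a^{1-\lambda}b^\lambda$, and the other case is symmetric.) Together with the definition of $\omega$ it shows that $\sqrt{v^n_r}\to\sqrt{v_r}$ in $L^2(\rho_r)$ for all but countably many $r$. For these $r$ we have $v^n_r\rho_r\to\mu_r$ in total variation. Lower semicontinuity and Fatou's lemma turn~\eqref{eq:interp} into~\eqref{eq:FIRgen}.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $\mu$ and $\rho$ be solutions with the same initial value in $\cP(\X)$. By (G3) they are curves. From $Lf\le Hf$ and~\eqref{eq:dynkin} we get $\I_L(\mu)=0$. Since $\RFb^\lambda_L\ge0$ by~\eqref{eq:convex}, inequality~\eqref{eq:FIRgen} on $[0,t]$ gives $\Ent(\mu_t|\rho_t)=0$ for every $t$.
\end{proof}

\subsection{Diffusions and L\'evy-type operators}

Let $\X=\R^d$, $\D=\R\oplus C_c^\infty(\R^d)$ and
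\[
Lf(x)=\sigma\sigma^T(x):\nabla^2f(x)+b(x)\cdot\nabla f(x)
+\int\bigl[f(y)-f(x)-\one_{\{|y-x|\le1\}}(y-x)\cdot\nabla f(x)\bigr]K(x,dy).
\]
Conditions (G1) and (G2) hold if $\sigma$, $b$ and $\int(1\wedge|y-x|^2)K(x,dy)$ are Borel and locally bounded, and $\sup_{|x|>R+1}K(x,\{|y|\le R\})<\infty$ for every $R$. A direct computation gives
\begin{equation}\label{eq:gamma}
\Gamma_\lambda(v)(x)=4(1-\lambda)\bigl|\sigma^T\nabla\sqrt v\bigr|^2(x)+\frac1\lambda\int r_\lambda\bigl(v(x),v(y)\bigr)K(x,dy).
\end{equation}
The next result shows that the relaxation keeps both terms. We write $\rho K:=\int K(x,\cdot)\,\rho(dx)$.

\begin{prop}\label{prop:explicit}
Let $\rho$ have a Lebesgue density that is locally bounded away from zero, and let $\rho K\ll\rho$. Assume that $\sigma$ is locally Lipschitz or that $\sigma\sigma^T$ is locally uniformly elliptic. If $\RFb^\lambda_L(\mu|\rho)<\infty$, then $\mu=v\rho$, the weak derivative $\sigma^T\nabla\sqrt v$ belongs to $L^2(\rho)$, and
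\[
\RFb^\lambda_L(\mu|\rho)\ge4(1-\lambda)\int\bigl|\sigma^T\nabla\sqrt v\bigr|^2d\rho
+\frac1\lambda\iint r_\lambda\bigl(v(x),v(y)\bigr)\,\rho(dx)K(x,dy).
\]
\end{prop}

\begin{proof}
Choose strictly positive $v_n\in\D$ with $v_n\rho\to\mu$ in total variation and $\ip{\Gamma_\lambda(v_n)}\rho\to\RFb^\lambda_L(\mu|\rho)$. Then $\mu=v\rho$, and $\sqrt{v_n}\to\sqrt v$ in $L^2(\rho)$, hence in $L^2_{\rm loc}$. Along a subsequence $v_n\to v$ $\rho$-almost everywhere and, by~\eqref{eq:gamma}, $\sigma^T\nabla\sqrt{v_n}$ converges weakly in $L^2(\rho)$. The limit is $\sigma^T\nabla\sqrt v$. For Lipschitz $\sigma$ this follows by integration by parts, and in the elliptic case from the boundedness of $\sqrt{v_n}$ in $H^1_{\rm loc}$. Weak lower semicontinuity of the norm handles the local term. Since $\rho K\ll\rho$, we have $(v_n(x),v_n(y))\to(v(x),v(y))$ for $\rho(dx)K(x,dy)$-almost all $(x,y)$, and Fatou's lemma handles the nonlocal term.
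\end{proof}

\begin{rem}[Checking well-posedness]
Suppose that $\D$ is a core for the generator of a conservative Feller semigroup $P_t$, extended to $C(\Xb)$. Along any solution, $r\mapsto\ip{P_{t-r}f}{\rho_r}$ is then constant for $f\in\D$, so (G3) and well-posedness hold. Thus~\eqref{eq:FIRgen} holds, for example, for every L\'evy process~\cite[Theorem~31.5]{Sato}. For rough coefficients one can use any existence and uniqueness theorem for conservative solutions in which uniqueness holds among sub-probability solutions.
\end{rem}

\section{FIR identity for jump processes}\label{sec:identity}

In this section we assume (J) and write $\PP=\PP_{\rho_0}$, with expectation $\E$. Sums and products over $\tau$ run over the jump times of $X$ in $(0,T]$. We use two standard facts~\cite[Sections~I.4f and~II.1]{JS}. The first is that for predictable $W\ge0$
\begin{equation}\label{eq:levy}
\E\sum_\tau W(\tau,X_\tau)=\E\int_0^T\!\!\int W(t,y)\,K(X_{t-},dy)\,dt .
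\end{equation}
In particular $\kappa_\rho$ is the expected jump measure. Counting the jumps out of and into a set shows that it is a flux for $\rho$. For the second fact let $\alpha(t,x,y)>0$ be Borel, put $q^\alpha(t,x):=\int\alpha(t,x,y)K(x,dy)$, and define
\begin{equation}\label{eq:exp}
Z_{s,t}:=\prod_{s<\tau\le t}\alpha(\tau,X_{\tau-},X_\tau)\ \exp\int_s^t\bigl(q(X_r)-q^\alpha(r,X_r)\bigr)\,dr .
\end{equation}
If $\int_0^Tq^\alpha(r,X_r)\,dr<\infty$ almost surely, then $t\mapsto Z_{0,t}$ is a positive local martingale.

\subsection{Densities and martingales}

\begin{lem}\label{lem:dens}
Let $\rho$ be a solution and $m:=\rho_T$.
\begin{enumerate}[label=(\roman*)]
\item We have $\rho_0\ll m$ and $mK\ll m$, and $\rho_t$ is equivalent to $m$ for every $t>0$.
\item Let $\mu$ be a curve with $\mu_t\ll\rho_t$ for all $t$, and let $j\ll\kappa_\rho$ be a flux for $\mu$. The marginals of $j$ in $(t,x)$ and in $(t,y)$ have densities $j^{\rm out}$ and $j^{\rm in}$ with respect to $dt\otimes m$. There are jointly Borel $m$-densities $\hat\mu_t,\hat\rho_t$ of $\mu_t,\rho_t$ which, for $m$-almost every $x$, are absolutely continuous in $t$ and satisfy
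\[
\partial_t\hat\mu_t(x)=j^{\rm in}(t,x)-j^{\rm out}(t,x),\qquad\hat\rho_t(x)>0\quad\text{for all }t>0.
\]
\item Let $v:=\hat\mu/\hat\rho$, with $v:=1$ where $\hat\rho=0$. Almost surely $V_t:=v_t(X_t)$ is c\`adl\`ag and of finite variation, and $V_{t-}=v_t(X_{t-})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $t>0$. Given a jump chain with at least $n$ steps, the process makes exactly $n$ jumps in $[0,t]$ with positive conditional probability. So $\rho_t$ has the same null sets as $\sum_{n\ge0}\rho_0K^n$, which gives all three claims.

(ii) The densities $j^{\rm out},j^{\rm in}$ exist by (i). They are integrable on each $[0,T]\times\X_n$, by the definition of a flux and~\eqref{eq:CE}. Thus $\hat\mu_t:=\hat\mu_0+\int_0^t(j^{\rm in}-j^{\rm out})\,dr$ is defined outside an $m$-null set, and by~\eqref{eq:CE} it is a density of $\mu_t$. Define $\hat\rho$ in the same way from $\kappa_\rho$, whose outgoing density is $q\hat\rho$. Outside a larger null set, on which we put $\hat\mu=\hat\rho=0$, we have $\hat\mu_t\ge0$ and $\hat\rho_t>0$ at all rational $t>0$, and $t\mapsto e^{qt}\hat\rho_t$ is non-decreasing. Hence $\hat\mu_t\ge0$ for all $t$ and $\hat\rho_t>0$ for all $t>0$.

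(iii) Each state on a path is occupied at a rational time or at time $T$. By (i), almost every path therefore avoids the null set from (ii). Also $\hat\rho_0(X_0)>0$ almost surely. So $t\mapsto v_t(x)$ is absolutely continuous on the closure of each of the finitely many holding intervals, $x$ being the state held.
\end{proof}

We will apply the next lemma once in each direction of time. Let $\Phi:=\eta(\cdot|1)$.

\begin{lem}\label{lem:mart}
Let $(M_t)_{t\in[0,T]}$ be a c\`adl\`ag local martingale of finite variation, with $\inf_tM_t>0$ almost surely and $\E\Phi(M_0)<\infty$. Put $\Sigma:=\E\sum_{0<t\le T}\eta(M_t|M_{t-})$. If $\Sigma<\infty$, then $M$ is a martingale. If $M$ is a martingale, then $\E\Phi(M_T)=\E\Phi(M_0)+\Sigma$ in $[0,\infty]$.
\end{lem}

\begin{proof}
The change-of-variables formula for paths of finite variation gives
\[
\Phi(M_t)=\Phi(M_0)+\int_0^t\log M_{s-}\,dM_s+\sum_{0<s\le t}\eta(M_s|M_{s-}).
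\]
The integrand is locally bounded, so the integral is a local martingale. Let $T_n\le T$ be increasing stopping times that localise it and $M$, with $T_n=T$ eventually, almost surely. By monotone convergence $\E\Phi(M_{T_n})\uparrow\E\Phi(M_0)+\Sigma$. If $\Sigma<\infty$, then the $M_{T_n}$ are uniformly integrable and $M$ is a martingale. If $M$ is a martingale, then $\E\Phi(M_{T_n})\le\E\Phi(M_T)$ by Jensen's inequality, and Fatou's lemma gives $\E\Phi(M_{T_n})\to\E\Phi(M_T)$.
\end{proof}

\subsection{Proof of the FIR identity}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
By Lemma~\ref{lem:onestep} we have $\mu_t\ll\rho_t$ for all $t$, and by Theorem~\ref{thm:rate} fluxes of finite cost exist. Fix one, $j$. Then $j\ll\kappa_\mu\ll\kappa_\rho$, so $j=w\kappa_\rho$, and Lemma~\ref{lem:dens} provides $v$. Write $v^-=v_t(x)$ and $v^+=v_t(y)$. Then~\eqref{eq:balance} reads
\begin{equation}\label{eq:balance2}
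\int\eta(v_T|1)\,d\rho_T+\int\eta(w|v^+)\,d\kappa_\rho=\int\eta(v_0|1)\,d\rho_0+\int\eta(w|v^-)\,d\kappa_\rho .
\end{equation}
We show that both sides equal the entropy of one measure on path space.

\textbf{Step 1: reduction to $v,w\ge\e$.} The pair $(1-\e)(\mu,j)+\e(\rho,\kappa_\rho)$ again consists of a curve and a flux. For this pair each integrand $\eta(a|b)$ in~\eqref{eq:balance2} is replaced by
\[
\eta\bigl((1-\e)a+\e\,\big|\,(1-\e)b+\e\bigr)\le(1-\e)\,\eta(a|b).
\]
By this bound, lower semicontinuity and Fatou's lemma, each of the four integrals converges in $[0,\infty]$ to its original value as $\e\to0$. In proving~\eqref{eq:balance2} we may therefore assume that $v,w\ge\e$ for some $\e>0$.

Put $\alpha:=w/v^-$, so that $j=\alpha\kappa_\mu$ and $j^{\rm out}=q^\alpha\hat\mu$. For each $n$,
\[
\E\int_0^T\one_{\X_n}(X_t)\,q^\alpha(t,X_t)\,dt\le\e^{-1}j([0,T]\times\X_n\times\X)<\infty .
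\]
Almost every path stays in some $\X_n$, so $\int_0^Tq^\alpha(t,X_t)\,dt<\infty$ almost surely. With $Z$ as in~\eqref{eq:exp}, the process $M_t:=V_0Z_{0,t}$ thus satisfies the hypotheses of Lemma~\ref{lem:mart}.

\textbf{Step 2: the measures $\nu_t(B):=\E[M_t\one_B(X_t)]$ satisfy $\nu_t\le\mu_t$.} Let $\nu^k_t$ be the contribution to $\nu_t$ of paths with fewer than $k$ jumps in $[0,t]$, and let $e_{s,t}(y):=\exp(-\int_s^tq^\alpha(r,y)\,dr)$. We decompose according to the last jump. After a jump to $y$ at time $s$, the process stays there until time $t$ with probability $e^{-q(y)(t-s)}$, which cancels the corresponding factor in~\eqref{eq:exp}. The strong Markov property and~\eqref{eq:levy} therefore give
\begin{equation}\label{eq:recursion}
\nu^{k+1}_t(B)=\int_Be_{0,t}\,d\mu_0+\int_0^t\!\!\iint\one_B(y)\,e_{s,t}(y)\,\alpha(s,x,y)\,\nu^k_s(dx)K(x,dy)\,ds .
\end{equation}
On the other hand, for $m$-almost every $y$ we have $\partial_t\hat\mu=j^{\rm in}-q^\alpha\hat\mu$. Since $\hat\mu\ge\e\hat\rho$, the function $q^\alpha(\cdot,y)$ is integrable on $[\delta,T]$ for each $\delta>0$. Solving the equation on $[\delta,t]$ and letting $\delta\to0$ yields
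\[
\hat\mu_t(y)=e_{0,t}(y)\hat\mu_0(y)+\int_0^te_{s,t}(y)\,j^{\rm in}(s,y)\,ds .
\]
As $j=\alpha\kappa_\mu$, this says that $\mu$ is a fixed point of the monotone recursion~\eqref{eq:recursion}. Since $\nu^0=0$, induction gives $\nu^k_t\le\mu_t$ for all $k$, and so $\nu_t\le\mu_t$.

\textbf{Step 3: forward computation.} At a jump of $X$ we have $\eta(M_\tau|M_{\tau-})=M_{\tau-}\eta(\alpha|1)$, and $M$ has no other jumps. By~\eqref{eq:levy} and Step~2,
\begin{equation}\label{eq:sigma}
\Sigma=\int_0^T\!\!\iint\eta(\alpha|1)\,\nu_t(dx)K(x,dy)\,dt\le\int\eta(w|v^-)\,d\kappa_\rho<\infty .
\end{equation}
By Lemma~\ref{lem:mart}, $M$ is a martingale. Hence $\nu_t$ has mass one, so $\nu_t=\mu_t$; equivalently, $\E[M_t|X_t]=V_t$. The first inequality in~\eqref{eq:sigma} is then an equality, and the same lemma gives
\begin{equation}\label{eq:forward}
\E\Phi(M_T)=\int\eta(v_0|1)\,d\rho_0+\int\eta(w|v^-)\,d\kappa_\rho .
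\end{equation}

\textbf{Step 4: backward computation.} Let $\cF_{[t,T]}$ be the $\sigma$-algebra generated by $(X_r)_{t\le r\le T}$. Since $M_T=M_tZ_{t,T}$, the Markov property gives
\[
\E[M_T|\cF_{[t,T]}]=Z_{t,T}\,\E[M_t|X_t]=V_tZ_{t,T}=:N_t .
\]
By Lemma~\ref{lem:dens}(iii), almost every path of $N$ is c\`adl\`ag, of finite variation and bounded away from zero. It jumps only when $X$ does, and at such a time
\[
N_\tau=v_\tau(X_\tau)\,Z_{\tau,T},\qquad N_{\tau-}=w(\tau,X_{\tau-},X_\tau)\,Z_{\tau,T}.
\]
Almost surely $X$ does not jump at a given time. So $r\mapsto N_{(T-r)-}$, with $N_{0-}:=N_0$, is a c\`adl\`ag martingale for the usual augmentation of $(\cF_{[T-r,T]})_r$. It starts at $V_T$ and ends at $M_T$. Lemma~\ref{lem:mart} and the homogeneity of $\eta$ give
\[
\E\Phi(M_T)=\E\Phi(V_T)+\E\sum_\tau Z_{\tau,T}\;\eta\bigl(w(\tau,X_{\tau-},X_\tau)\,\big|\,v_\tau(X_\tau)\bigr).
\]
By optional stopping at the successive jump times, $Z_{\tau,T}=M_T/M_\tau$ has conditional expectation one given the path up to time $\tau$. We may thus delete this factor, and~\eqref{eq:levy} yields
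\[
\E\Phi(M_T)=\int\eta(v_T|1)\,d\rho_T+\int\eta(w|v^+)\,d\kappa_\rho .
\]
Together with~\eqref{eq:forward} this proves~\eqref{eq:balance2}, and hence~\eqref{eq:balance}.

\textbf{Step 5: conclusion.} We return to the original pair $(\mu,j)$. All terms in~\eqref{eq:balance2} are finite. Applied on $[0,t]$, it expresses $h(t)-h(0)$ as the integral over $[0,t]\times\X\times\X$ of a fixed $\kappa_\rho$-integrable function. So $h$ is absolutely continuous. Next, for all $w,a,b\ge0$ we have, in $[0,\infty]$,
\[
(1-\lambda)\,\eta(w|a)+\lambda\,\eta(w|b)=\eta\bigl(w\big|a^{1-\lambda}b^\lambda\bigr)+r_\lambda(a,b).
\]
Put $a=v^-$ and $b=v^+$, integrate against $\kappa_\rho$, and eliminate $\Ent(j|\kappa^1)$ by~\eqref{eq:balance}. The result is
\begin{equation}\label{eq:anyflux}
h(T)+\int_0^T\RF^\lambda_L(\mu_t|\rho_t)\,dt+\frac1\lambda\Ent(j|\kappa^\lambda)=h(0)+\frac1\lambda\Ent(j|\kappa^0).
\end{equation}
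For $j=j^*$ this is~\eqref{eq:identity}, by Theorem~\ref{thm:rate}. If equality holds in~\eqref{eq:FIR}, then $\kappa^\lambda=j^*$, which is a flux of finite cost. Conversely, if $\kappa^\lambda$ is a flux of finite cost, then~\eqref{eq:anyflux} with $j=\kappa^\lambda$ and the bound $\Ent(j|\kappa^0)\ge\I_L(\mu)$ give the reverse of~\eqref{eq:FIR}.
\end{proof}

\begin{rem}
If $\mu$ is itself a solution, then $j=\kappa^0$ is a flux of zero cost. In this case~\eqref{eq:balance} is the entropy-dissipation identity with the classical relative Fisher Information $\iint\eta(v(x)|v(y))\,\rho(dx)K(x,dy)$. It thus holds for every non-explosive jump process, assuming only $\Ent(\mu_0|\rho_0)<\infty$.
\end{rem}

\subsection{Optimality of the generalised Fisher Information}

The description of the equality cases shows that the Fisher term in~\eqref{eq:FIR} cannot be enlarged.

\begin{cor}
Let $\X$ be finite and $\lambda\in(0,1)$. Let $\RF'$ be a lower semicontinuous function on pairs of strictly positive probability measures. Suppose that~\eqref{eq:FIR} holds with $\RF'$ in place of $\RF^\lambda_L$, for all $T$ and all strictly positive curves $\mu$ and solutions $\rho$. Then $\RF'\le\RF^\lambda_L$.
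\end{cor}

\begin{proof}
Fix strictly positive $\mu_0$ and $\rho_0$. With $v_t=\mu_t/\rho_t$, the ordinary differential equation
\[
\partial_t\mu_t(x)=\sum_y\Bigl[v_t(y)^{1-\lambda}v_t(x)^\lambda\rho_t(y)K(y,x)-v_t(x)^{1-\lambda}v_t(y)^\lambda\rho_t(x)K(x,y)\Bigr]
\]
conserves mass and has a smooth, strictly positive solution for short times. The equation says that $\kappa^\lambda$ is a flux for $\mu$, and the cost of this flux is finite. So equality holds in~\eqref{eq:FIR}, and $\int_0^T\RF'(\mu_t|\rho_t)\,dt\le\int_0^T\RF^\lambda_L(\mu_t|\rho_t)\,dt$ for all small $T$. Divide by $T$ and let $T\to0$.
\end{proof}

\section{Conclusion and discussion}\label{sec:discussion}

We have shown that the FIR inequality follows from the maximum principle and well-posedness of the forward equation, and that for jump processes its deficit is a relative entropy of fluxes. We close with the limits of these results.

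\medskip
\textbf{No chain rule for general generators.} Let $\X=[0,1]$ and $Lf=-2\sqrt x\,f'$ on smooth functions. The forward equation is well-posed, since the vector field is decreasing, and $\Gamma_\lambda=0$. Along the solutions starting at $\mu_0=\delta_1$ and $\rho_0=\frac12(\delta_0+\delta_1)$, the entropy equals $\log2$ for $t<1$ and vanishes for $t\ge1$. So the absolute continuity in Theorem~\ref{thm:identity} does not extend to (G), and an identity there would need a term that is singular in time.

\medskip
\textbf{Kernels of infinite mass.} For such kernels Theorem~\ref{thm:general} gives the inequality, but we do not obtain the identity: Section~\ref{sec:identity} uses that paths have finitely many jumps. It would be interesting to know which non-reversible singular kernels satisfy~\eqref{eq:balance}.

\medskip
\textbf{Interacting particles.} Both proofs use the linearity of~\eqref{eq:FKE}. They do not settle the question, raised in~\cite{HPST}, of when the generalised Fisher Information of a nonlinear evolution is non-negative.

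\appendix
\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Here $\PP=\PP_{\mu_0}$, with expectation $\E$. In (G) the Markov process with kernels $p_t$ solves the martingale problem for $L$ on the compact space $\Xb$, and so has a c\`adl\`ag modification~\cite[Theorem~4.3.6]{EK}. We use the entropy inequality $\E_\QQ G\le\Ent(\QQ|\PP)+\log\E e^G$, valid whenever $G$ is bounded below or $\QQ$-integrable.

\medskip
\textbf{Step 1: the inequality $\le$ in~\eqref{eq:path}.} For $f$ as in~\eqref{eq:rate}, the random variable
\[
G:=f_T(X_T)-f_0(X_0)-\int_0^T(\partial_tf_t+Hf_t)(X_t)\,dt
\]
is bounded below, and $\E e^G\le1$. Indeed, in (J) we have $e^G=Z_{0,T}$ with $\alpha=e^{f_t(y)-f_t(x)}$. In (G), $e^G$ is the final value of the exponential martingale associated with the martingale problem~\cite[Section~4.3]{EK}. If $\QQ$ has marginals $\mu_t$, then $\cJ(\mu,f)=\E_\QQ G\le\Ent(\QQ|\PP)$.

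\medskip
\textbf{Step 2: the inequality $\ge$ in~\eqref{eq:path}.} Let $\I_L(\mu)<\infty$. Take a partition $0=t_0<\dots<t_k=T$ and bounded Borel functions $g_0,\dots,g_k$. Define $f_k:=g_k$ and $f_{i-1}:=g_{i-1}+\log P_{t_i-t_{i-1}}e^{f_i}$. Proposition~\ref{prop:twotime} with $\phi_i=e^{f_i}$, followed by Jensen's inequality and the Markov property, gives
\begin{equation}\label{eq:multi}
\sum_i\ip{g_i}{\mu_{t_i}}\le\I_L(\mu)+\ip{f_0}{\mu_0}\le\I_L(\mu)+\log\E\exp\sum_ig_i(X_{t_i}).
\end{equation}
Now fix finitely many times $s_l$, not necessarily distinct, and bounded Borel functions $\psi_l$. The sublevel sets of $\Ent(\cdot|\PP)$, viewed as sets of probability densities, are weakly compact in $L^1(\PP)$. Hence the convex function
\[
J(a):=\inf\bigl\{\Ent(\QQ|\PP):\ \E_\QQ\psi_l(X_{s_l})=a_l\text{ for all }l\bigr\}
\]
is lower semicontinuous, and the infimum is attained when it is finite. The Legendre transform of $J$ is $\xi\mapsto\log\E\exp\sum_l\xi_l\psi_l(X_{s_l})$. By~\eqref{eq:multi} and the Fenchel--Moreau theorem, $J(a)\le\I_L(\mu)$ at the point $a_l=\ip{\psi_l}{\mu_{s_l}}$. Therefore the weakly compact sets
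\[
\bigl\{\QQ:\ \Ent(\QQ|\PP)\le\I_L(\mu),\ \E_\QQ\psi(X_s)=\ip\psi{\mu_s}\bigr\},
\]
indexed by $(s,\psi)$, have the finite intersection property. Any common element has marginals $\mu_t$ and attains~\eqref{eq:path}.

\medskip
\textbf{Step 3: every flux costs at least $\I_L(\mu)$.} Assume (J), let $j=\alpha\kappa_\mu$ have finite cost, and let $f$ be as in~\eqref{eq:rate}. Subtracting a function of time does not change $\cJ(\mu,f)$, so we may assume that $f$ vanishes outside some $\X_n$. By~\eqref{eq:CE}, $j$ is finite on the set where $x\in\X_n$ or $y\in\X_n$. Hence $\xi:=f_t(y)-f_t(x)$ is $j$-integrable, and~\eqref{eq:CE} and Fubini's theorem give
\[
\ip{f_T}{\mu_T}-\ip{f_0}{\mu_0}-\int_0^T\ip{\partial_tf_t}{\mu_t}\,dt=\int\xi\,dj .
\]
Integrate Young's inequality $\xi\alpha\le\eta(\alpha|1)+e^\xi-1$, first against $K(x,dy)$ and then against $\mu_t(dx)\,dt$. This yields $\cJ(\mu,f)\le\Ent(j|\kappa_\mu)$.

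\medskip
\textbf{Step 4: an optimal flux.} Let $\I_L(\mu)<\infty$, let $\QQ$ be the minimiser from Step~2, and put $j:=\E_\QQ\sum_\tau\delta_{(\tau,X_{\tau-},X_\tau)}$. Since $\QQ\ll\PP$, paths have finitely many jumps, and counting the jumps out of and into $B$ gives~\eqref{eq:CE}. Let $\xi(t,x,y)$ be bounded and Borel, and let it vanish unless $x\in\X_n$. The entropy inequality for $G=\log Z_{0,T}$, with $\alpha=e^\xi$, reads
\[
\int\xi\,dj-\int(e^\xi-1)\,d\kappa_\mu\le\Ent(\QQ|\PP)=\I_L(\mu).
\]
We apply it first to $\xi=\one_{\X_n}(x)$, for which $G$ is bounded below. This shows that $j$ is finite on $[0,T]\times\X_n\times\X$. So $j$ is a flux, and $G$ is $\QQ$-integrable for every $\xi$ as above. The supremum over $\xi$ and $n$ gives $\Ent(j|\kappa_\mu)\le\I_L(\mu)$. \qed

\end{document}
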